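\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
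\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\kac}{\mathsf{a}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ue}{\underline{e}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\eu}{eu}

\title{The elliptic Hikita conjecture for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define quantized elliptic Coulomb branches of abelian and quiver gauge theories. For all smooth hypertoric varieties and all smooth Nakajima quiver varieties, we prove that the spectrum of the $B$-algebra is the equivariant elliptic cohomology of the Higgs branch. The classical limit is the elliptic Hikita conjecture. We also extend the classical statement to arbitrary, possibly divisible, dimension vectors.
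\end{abstract}

\maketitle

\section{Introduction}

Hypertoric varieties \cite{BD} and Nakajima quiver varieties \cite{Nak} are hyperk\"ahler quotients of vector spaces. Each is attached to a representation $N$ of a product $G$ of general linear groups and to a character $\chi$ of $G$. As a GIT quotient, it is
\[
X=\mu^{-1}(0)\git_{\chi}G,\qquad \mu:T^*N\to\fg^*.
\]
The torus $\bT=F\times\C^\times_\hbar$ acts on $X$. Here the flavor torus $F$ acts on $N$ commuting with $G$, and $\C^\times_\hbar$ scales $N^*$.

In $3$-dimensional $\cN=4$ gauge theory, $X$ is the Higgs branch of $(G,N)$. Its 3d mirror is the Coulomb branch \cite{BFN1}, which comes with an action of $\rA=\Hom(\pi_1(G),\C^\times)$, a deformation determined by $F$, and a quantization. The Hikita conjecture \cite{Hik}, in its equivariant form, identifies $\Spec H^*_F(X)$ with the $\rA$-fixed scheme of the deformation. Nakajima's extension \cite[Conjecture 8.9]{KTWWY} identifies $H^*_{\bT}(X)$ with the $B$-algebra of the quantization. For arbitrary quivers, the first statement was proved in \cite{OAI}. Varagnolo and Vasserot \cite{VV} proved the second, for the standard stability condition, subject to a dimension bound that follows from the first. Dumanski and Krylov \cite{DK} deduced the non-quantized $K$-theoretic analogue from the cohomological statement.

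Much less is known for elliptic cohomology. Leung and Zheng \cite{LZ} introduced elliptic hypertoric varieties and proved that $\Ell_F(X)\cong(X_\vartheta^n\git \mathrm K)^{\rA}$ for a smooth hypertoric variety $X$. They left the quantization open \cite[Remark 5.10]{LZ}. A version for quivers, involving the $B$-algebra of an elliptic Coulomb branch, is anticipated in \cite[\S1.4]{DK}.

We settle both questions. Let $E=E_\tau$ be an elliptic curve. We define a sheaf $\sA$ of difference operators on $\Ell_{G\times\bT}(\mathrm{pt})$, whose restriction to $\hbar=0$ is the structure sheaf of a deformed elliptic Coulomb branch $\cM$. For abelian $G$ we have $\cM=X_\vartheta^n\git\mathrm K$. With $\C$ or $\C^\times$ in place of $E_\tau$, the same definition gives the algebras of \cite{BFN1}.

\begin{theorem}[Theorem \ref{thm:abelian} and Corollary \ref{cor:main}]\label{thm:A}
Let $X$ be a smooth hypertoric variety, or the Nakajima variety of any finite quiver, dimension vector and framing. In the second case, $\chi$ is any character for which all semistable points of $\mu^{-1}(0)$ are stable. Then
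\[
\Ell_{F\times\C^\times_\hbar}(X)=\Spec B_\chi(\sA)
\]
as closed subschemes of $\Ell_{G\times\bT}(\mathrm{pt})$. In particular, $\Ell_F(X)\cong\cM^{\rA}$.
\end{theorem}

Loops and multiple arrows are allowed. The theorem of \cite{LZ} is the last assertion for abelian $G$.

Our second result removes the smoothness hypothesis from the classical statement. Take any quiver and any dimension vector $v\neq0$, with no framing. Let $T$ and $W$ be the maximal torus and Weyl group of $G=\prod_i GL_{v(i)}$, and put $E_T=\Ell_T(\mathrm{pt})$. Let $\rA'\subset\rA$ be the kernel of $v\in\pi_1(G)$. When $v$ is divisible there is no generic stability condition. We then use the smooth quiver variety $\widetilde X$ obtained by attaching a full flag leg to every vertex, as in \cite{HLV}.

\begin{theorem}[Theorems \ref{thm:fixed} and \ref{thm:sign}]\label{thm:B}
For every quiver and every $v\ne0$, we have $\cM^{\rA'}=Z_v\times\C^\times$, where $Z_v$ is a closed subscheme of $E_T/W\times E_F$ that is flat over $E_F$. The group $W$ acts on $E\times\Ell_F(\widetilde X)$, and the sign-isotypic part of the structure sheaf is a line bundle on $Z_v$.
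\end{theorem}

The main difficulty in Theorem \ref{thm:A} lies over the nonzero torsion values of $\hbar\in E$. There elliptic cohomology sees fixed loci of disconnected groups that do not preserve the symplectic form, so localization does not reduce the problem to the cohomological conjecture. Instead we identify the $B$-algebra with a quotient of a Hall algebra. Translation invariance and factorization show that this quotient is flat over the whole parameter space. It is then determined by its completion at the origin, where the comparison takes place in ordinary cohomology.

The proofs work uniformly for $E=\C$, $\C^\times$ and $E_\tau$, and do not use the Hikita isomorphisms of \cite{OAI,VV,DK}. Our claim of novelty for Theorem \ref{thm:A} concerns $E_\tau$. Coefficients are complex throughout, and Theorem \ref{thm:B} is stated only at $\hbar=0$. We do not treat general pairs $(G,N)$, for which the conjecture is not expected to hold as stated \cite[\S1.4]{DK}.

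Several ingredients come from earlier work. Residue conditions go back to \cite{GKV} and were applied to Coulomb branches in \cite{SS,Kl}. The relation between Hall algebras, Coulomb branches and Kac polynomials in the additive case is due to Jindal and Negu\c{t} \cite{JN} and to Muthiah and Weekes \cite{MW}. Our Hall algebra is an elliptic counterpart of theirs, and the Hilbert series in Theorem \ref{thm:fixed} is close to their results. The flatness proof is modelled on the Harder--Narasimhan recursion \cite{Re} and on the factorization and freeness arguments of \cite{KS,Ef}. The variety $\widetilde X$ was used in a related way by Davison and Hennecart \cite{DH} to prove tautological generation of BPS cohomology.

Section \ref{sec:def} defines $\sA$ and treats the hypertoric case. Section \ref{sec:quiver} gives generators and relations for quivers. Section \ref{sec:hall} proves flatness, and Section \ref{sec:hikita} proves the two theorems. The known facts about quiver varieties that we use are stated in Appendix \ref{sec:app}.

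\section{Quantized elliptic Coulomb branches}\label{sec:def}

In this section we define $\sA$ and its $B$-algebra, and compute the latter for a torus.

\subsection{Difference operators}
Let $E$ be $\C$, $\C^\times$ or $E_\tau$, written additively. Accordingly, $\Ell$ denotes the spectrum of equivariant cohomology, the spectrum of complexified equivariant $K$-theory, or equivariant elliptic cohomology. For a torus $T$ we have $E_T=E\otimes X_*(T)$, and a weight of $T$ is a homomorphism $E_T\to E$.

Let $G$ be a product of general linear groups and $N$ a representation of $G\times F$. We assume that $G$ is a torus or that every weight of $N$ is nontrivial on $F$. Put
\[
S=E_F\times E,\qquad \cB=E_T/W\times S,
\]
and let $\hbar$ be the last coordinate of $S$. A \emph{difference operator} is a finite sum $\xi=\sum_{\lambda\in X_*(T)}\xi_\lambda\sigma^\lambda$. The $\xi_\lambda$ are rational functions on $E_T\times S$, and $\sigma^\lambda$ is the substitution $x\mapsto x+\lambda\hbar$ on $E_T$. For a root $\alpha$ and $j\in\Z$, we call $\Gamma_{\alpha,j}=\{\alpha+j\hbar=0\}$ a \emph{root divisor}. Summing over the weights $w$ of $T\times F$ in $N$, put
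\[
\mathcal D_\lambda=\sum_w\ \sum_{0\le j<w(\lambda)}\{w+j\hbar=0\}.
\]
No root divisor is a component of $\mathcal D_\lambda$.

\begin{defn}\label{def:A}
A section of $\sA$ over an open subset of $\cB$ is a $W$-invariant difference operator $\xi$ satisfying the following along each prime divisor $\Gamma\subset E_T\times S$ that meets the preimage of the subset.
\begin{enumerate}
\item[(i)] If $\Gamma$ is not a root divisor, then $\operatorname{ord}_\Gamma\xi_\lambda\ge\operatorname{mult}_\Gamma\mathcal D_\lambda$ for all $\lambda$.
\item[(ii)] If $\Gamma=\Gamma_{\alpha,j}$, then each $\xi_\lambda$ has at most a simple pole, and $\xi_\lambda+\xi_{\lambda'}$ has no pole, where $\lambda'=s_\alpha\lambda+j\alpha^\vee$.
\end{enumerate}
\end{defn}

The operators supported on a fixed finite $W$-stable set of coweights are the invariants in the kernel of a map of coherent sheaves. So $\sA$ is a quasi-coherent left $\cO_\cB$-module.

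To multiply sections we need shift-invariant charts. If $E$ is affine, put $\Sigma=E$. Otherwise let $\Sigma\subset E$ be any countably infinite subgroup. The \emph{chart ring} of a product of symmetric powers of $E$ consists of the rational functions regular at all \emph{$\Sigma$-points}, that is, points with coordinates in $\Sigma$. Since $\C$ is uncountable, $\Sigma$ lies in an affine open subset of $E$, and an ideal vanishing at no $\Sigma$-point contains a function vanishing at none. Hence a chart ring is a localization of a finitely generated algebra, and its maximal ideals are the $\Sigma$-points. For the same reason the ideal of $0$ in the chart ring of $E$ has a generator $\theta$. For $E=\C$ we take $\theta(x)=x$. Every point lies in some chart.

Let $P$, $R=P^W$ and $\Lambda$ be the chart rings of $E_T\times S$, $\cB$ and $S$. Let $\cA$ be the module of sections of $\sA$ over $\Spec R$.

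\begin{lemma}
The module $\cA$ consists of the $W$-invariant operators that satisfy \textup{(i)} and map $R$ to $R$. It is a ring.
\end{lemma}

\begin{proof}
Fix $\Gamma=\Gamma_{\alpha,j}$, with local ring $\cO_\Gamma$ and uniformizer $\varpi$. Let $\Xi$ be a finite set of coweights stable under $\lambda\mapsto\lambda'$. We claim that the $\cO_\Gamma$-algebra spanned by the tuples $(\sigma^\lambda f)_{\lambda\in\Xi}$, $f\in R$, is $\{(c_\lambda):c_\lambda\equiv c_{\lambda'}\bmod\varpi\}$.

At the generic point of $\Gamma$, the points $x+\lambda\hbar$ and $x+\nu\hbar$ are $W$-conjugate exactly when $\nu\in\{\lambda,\lambda'\}$. By the Chinese remainder theorem, the algebra contains the idempotent of each class $\{\lambda,\lambda'\}$. If $\lambda\ne\lambda'$, then $x+\lambda\hbar$ has trivial stabilizer in $W$, and
\[
\sigma^{\lambda'}f=f\big(x+\lambda\hbar-(\alpha(x)+j\hbar)\alpha^\vee\big).
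\]
So $\sigma^\lambda f-\sigma^{\lambda'}f$ is a uniformizer for a suitable $f$. This proves the claim.

It follows that (ii) holds if and only if $\xi(f)\in\cO_\Gamma$ for all $f\in R$, which gives the first assertion. Condition (i) is stable under products, since shifts permute the root divisors and $\mathcal D_\lambda+\sigma^\lambda\mathcal D_\nu\ge\mathcal D_{\lambda+\nu}$.
\end{proof}

A bar denotes reduction modulo the central element $\theta(\hbar)$. Restricting coefficients to $\hbar=0$ embeds $\bar\cA$ in the commutative ring $\C(E_T\times E_F)[X_*(T)]$. The ring $\cA$ is graded by $\pi_1(G)$, and a character $\chi$ of $G$ induces a $\Z$-grading $\cA=\bigoplus_k\cA^k$.

\begin{defn}
The \emph{deformed Coulomb branch} $\cM$ is the relative spectrum of $\sA|_{\hbar=0}$, with the action of $\rA$ given by the grading. The \emph{$B$-algebra} is
\[
B_\chi(\cA)=\cA^0\Big/\sum_{k>0}\cA^k\cA^{-k}.
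\]
For a closed subscheme $Z\subset\cB$, we write $\Spec B_\chi(\sA)=Z$ if, on every chart, $R\to B_\chi(\cA)$ is surjective and its kernel is the ideal of $Z$.
\end{defn}

The reduction of $B_\chi(\cA)$ is the ring of functions on the fixed scheme of $\chi:\C^\times\to\rA$. If it is a quotient of $R$, then $\rA$ acts trivially on it. Therefore
\begin{equation}\label{eq:limit}
\Spec B_\chi(\sA)=Z\quad\Longrightarrow\quad\cM^{\rA}=\cM^\chi=Z\cap\{\hbar=0\}.
\end{equation}

\subsection{The hypertoric case}
Let $G\times F=(\C^\times)^n$ act on $N=\C^n$, with weights $x_1,\dots,x_n$. Then
\[
\cA=\bigoplus_{\lambda\in X_*(G)}R\,r^\lambda,\qquad r^\lambda=\prod_i\prod_{0\le j<\lambda_i}\theta(x_i+j\hbar)\,\sigma^\lambda .
\]
The surface $X_\vartheta$ of \cite{LZ} is $\{zw=\vartheta(x)\}$, where $z$ is a function and $w$ is a section of $\cO_E([0])$. Setting $z_i=\sigma_i^{-1}$ identifies $\cM$ with their $X_\vartheta^n\git\mathrm K$.

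A \emph{circuit} is a primitive vector of $X_*(G)\subset\Z^n$ with minimal support. As in \cite{LZ}, smoothness of $X$ means unimodularity and genericity: every circuit $\beta$ has entries in $\{0,\pm1\}$ and satisfies $\chi(\beta)\ne0$.

\begin{theorem}\label{thm:abelian}
For a smooth hypertoric variety, $\Ell_\bT(X)=\Spec B_\chi(\sA)$.
\end{theorem}

\begin{proof}
Any $\lambda\neq0$ is a positive rational combination of circuits $\beta$ such that $\beta_i\lambda_i>0$ whenever $\beta_i\ne0$. If $\chi(\lambda)\ge0$, one of them has $\chi(\beta)>0$, and $r^\lambda=r^\beta r^{\lambda-\beta}$. Hence $B_\chi(\cA)$ is the quotient of $R$ by the elements
\[
r^\beta r^{-\beta}=\prod_{\beta_i=1}\theta(x_i)\prod_{\beta_i=-1}\theta(x_i-\hbar),
\]
where $\beta$ runs over the circuits with $\chi(\beta)>0$. These are the equations of $\Ell_\bT(X)$ given in \cite[Theorem 5.2]{LZ}.
\end{proof}

\section{Coulomb branches of quivers}\label{sec:quiver}

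In this section we find generators and relations for a quiver $Q=(Q_0,Q_1)$ with dimension vector $v\neq0$. We take
\[
G=\prod_{i\in Q_0}GL_{v(i)},\qquad N=\bigoplus_{h:i\to j}\Hom(\C^{v(i)},\C^{v(j)}),\qquad F=(\C^\times)^{Q_1},
\]
and write $m_h$ for the coordinates on $E_F$. Framings are dealt with in Corollary \ref{cor:main}. Dimension vectors are ordered componentwise, $|d|=\sum_i d(i)$, and
$\langle d,e\rangle=\sum_i d(i)e(i)-\sum_{h:i\to j}d(i)e(j)$.

\subsection{The building blocks}
The coordinates $x_a$ on $E_T$ are indexed by $J=\bigsqcup_iJ_i$, where $|J_i|=v(i)$. Elements of $J_i$ have \emph{color} $i$. A coweight $\lambda\in\Z^J$ has a degree in $\Z^{Q_0}$, obtained by summing over each color, and this gives the grading $\cA=\bigoplus_d\cA_d$. We identify a subset of $J$ with its indicator coweight. Let $\omega_d$ be the dominant one of degree $d$, and put $\sigma=\sigma^J$.

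The variety $E^{(d)}=\prod_i\Sym^{d(i)}E$ parametrizes colored effective divisors of degree $d$. For a sequence $\ud=(d_1,\dots,d_k)$ with sum $d$, let $R_{\ud}$ be the chart ring of $\prod_lE^{(d_l)}\times S$. Thus $R=R_v$. The ring $R_{\ud}$ is finite over $R_d$. It is generated over $R_d$ by the \emph{power sums} $\sum_z\phi(z)$, where $z$ runs over the points of one color in one of the divisors and $\phi$ lies in the chart ring of $E\times S$. We also put $R_\lambda=P^{W_\lambda}$ for a coweight $\lambda$.

For points $z,z'$ of colors $i,j$, put
\[
\kappa(z,z')=\theta(z-z')^{-\delta_{ij}}\prod_{h:j\to i}\theta(z-z'+m_h),
\]
and extend $\kappa$ multiplicatively to pairs of divisors. Define
\[
r^\lambda=\prod_{a,b\in J}\ \prod_{0\le j<\lambda_a-\lambda_b}\kappa(x_a+j\hbar,x_b)\,\sigma^\lambda,
\qquad
V_d=\Big\{\sum_{w\in W/W_{\omega_d}}w(f\,r^{\omega_d}):f\in R_{\omega_d}\Big\}
\]
for $0\le d\le v$. The coefficients of an element of $V_d$ have at most simple poles, along the divisors $\Gamma_{\alpha,0}$, where (ii) follows from $W$-invariance. So $V_d$ is an $R$-subbimodule of $\cA_d$. Note that $V_v=R\sigma$.

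Put $\hgt\lambda=\sum_{a,b\in J}\max(\lambda_a-\lambda_b,0)$, and filter $\cA$ by the largest height in the support of an operator. Call $\lambda$ and $\nu$ \emph{aligned} if there are no $a,b\in J$ with $\lambda_a>\lambda_b$ and $\nu_a<\nu_b$. Height is subadditive, with equality exactly for aligned pairs. Taking level sets, a dominant coweight is uniquely of the form
\begin{equation}\label{eq:chain}
\lambda=\omega_{d_1}+\dots+\omega_{d_k}+n\,\omega_v,\qquad v>d_1\ge\dots\ge d_k>0,\quad n\in\Z .
\end{equation}

\begin{prop}\label{prop:pbw}
We have $\gr\cA=\bigoplus_{\lambda\text{ dominant}}R_\lambda r^\lambda$. The product of $fr^\lambda$ and $gr^\nu$ is $f\sigma^\lambda(g)r^{\lambda+\nu}$ if $\lambda$ and $\nu$ are aligned, and zero otherwise. For $\lambda$ as in \eqref{eq:chain}, the leading terms of $V_{d_1}\cdots V_{d_k}\sigma^n$ fill $R_\lambda r^\lambda$, and the same holds for every reordering of the factors.
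\end{prop}

\begin{proof}
Let $\lambda$ have maximal height in the support of $\xi\in\cA$, and let $\alpha(\lambda)\ge0$. By convexity, $\hgt(\lambda+c\alpha^\vee)>\hgt\lambda$ for $c>0$. The coweight $\lambda'=s_\alpha\lambda+j\alpha^\vee$ is conjugate to one of this form if $j<0$ or $j>\alpha(\lambda)$, and it equals $\lambda$ if $j=\alpha(\lambda)$. By (ii), $\xi_\lambda$ can have a pole along $\Gamma_{\alpha,j}$ only for $0\le j<\alpha(\lambda)$. Together with (i), this gives $\xi_\lambda\sigma^\lambda\in R_\lambda r^\lambda$. So $\gr\cA$ embeds in the stated sum.

For aligned coweights, $r^\lambda r^\nu=r^{\lambda+\nu}$. An aligned pair with dominant sum consists of dominant coweights. This gives the product formula.

It remains to show that $R_\lambda$ and $\sigma^\lambda(R_\nu)$ generate $R_{\lambda+\nu}$ when $\lambda$ and $\nu$ are aligned. List the level sets $C_1,C_2,\dots$ of $\lambda+\nu$ in decreasing order. Each union $C_1\cup\dots\cup C_l$ is a union of level sets of $\lambda$, or of $\nu$. Also $\sigma^\lambda$ shifts all coordinates in a given $C_l$ by the same amount. By induction on $l$ and subtraction, the subring generated contains the power sums of each $C_l$. It contains $R$, so it is $R_{\lambda+\nu}$.
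\end{proof}

Let $\cA^+$ be the subring of operators supported on coweights $\lambda\ge0$. By induction on height, $\cA$ is spanned by the products in Proposition \ref{prop:pbw}, with the factors ordered as we please for each $\lambda$. The subring $\cA^+$ is spanned by those with $n\ge0$.

\subsection{Relations}
Put $\bS^+=\Sym_{\bar R}\big(\bigoplus_{0<d<v}\bar V_d\big)[\sigma]$ and $\bS=\bS^+[\sigma^{-1}]$. These rings surject onto $\bar\cA^+$ and $\bar\cA$.

\begin{lemma}\label{lem:rel}
The kernel of $\bS\to\bar\cA$ is generated by homogeneous elements of $\bS^+$ whose degrees either equal $v$ or lie outside $\Z v$.
\end{lemma}

\begin{proof}
Consider first the surjection $\bS\to\gr\bar\cA=\bigoplus\bar R_\lambda r^\lambda$. It kills $\bar V_d\bar V_{d'}$ when $d$ and $d'$ are incomparable. The remaining monomials correspond to the expressions \eqref{eq:chain}, and different expressions map to different summands. The spectrum of $\bar R_{\omega_{d_1}}\otimes_{\bar R}\dots\otimes_{\bar R}\bar R_{\omega_{d_k}}$ represents tuples of subdivisors $D_1,\dots,D_k$ of a divisor of degree $v$. Inside it, $\Spec\bar R_\lambda$ represents the chains $D_1\ge\dots\ge D_k$. It is the scheme-theoretic intersection of the loci $D_l\ge D_{l+1}$.

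So the kernel of $\bS\to\gr\bar\cA$ is generated by quadratic elements, of degrees $d+d'$ with $0<d,d'<v$. Each becomes a relation in $\bar\cA$ after subtracting terms of lower height in $\bS^+_{d+d'}$. By induction on height these relations generate the kernel of $\bS\to\bar\cA$. Finally, $d+d'\in\Z v$ forces $d+d'=v$.
\end{proof}

\subsection{A comparison with the BFN Coulomb branches}
This subsection justifies the terminology and is not used later. The quantized homological and $K$-theoretic Coulomb branches of a quiver are generated by dressed minuscule monopole operators \cite{Wee,DK}. Up to signs and a shift of the $m_h$, their abelianizations \cite[Appendix A]{BFN2} are the elements of $V_d$ and $V_d\sigma^{-1}$. By Proposition \ref{prop:pbw}, these algebras are $\cA$ for $E=\C$ and $E=\C^\times$.

Now let $E=E_\tau$, and fix a point $p=(D,m)$ of $E^{(v)}\times E_F$. Let $Q_p$ be the quiver whose vertices are the colored points of $D$, with their multiplicities as dimensions. It has an arrow $z\to z'$ for each arrow $h$ between their colors such that $z'-z+m_h=0$. After completion at $p$, each $\bar V_d$ is a direct sum of the analogous modules for $Q_p$, because all other factors of $\kappa$ are units. So over the formal neighborhood of $p$, the scheme $\cM$ is the homological Coulomb branch of $Q_p$. This is the local structure expected of an elliptic theory. Other constructions of classical elliptic Coulomb branches are proposed in \cite{FMP,Web}; we do not carry out a global comparison with them.

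\section{The Hall algebra}\label{sec:hall}

In this section we study the operators whose dressing involves only the coordinates being shifted. All dimension vectors $d$ satisfy $0<d\le v$.

\subsection{Definition}
A \emph{composition} of $d$ is a sequence $\ue=(e_1,\dots,e_k)$ of nonzero dimension vectors with sum $d$. Zero terms are ignored when they arise. Given subsets $C_l\subset J$ of degrees $e_l$, put
\[
x^l=x+(C_1+\dots+C_{l-1})\hbar,\qquad z_l=\sum_{a\in C_l}[x^l_a].
\]
For $f\in R_{\ue}$ define
\[
[f]=\sum_{C_1,\dots,C_k}f(z_1,\dots,z_k)\,r^{C_1}\cdots r^{C_k},\qquad\text{and put}\quad\cH_d=\sum_{\ue}\,[R_{\ue}].
\]
If $\lambda=\sum_lC_l$, then $\sum_lz_l$ is the union of strings $\str\lambda=\sum_a\sum_{0\le j<\lambda_a}[x_a+j\hbar]$. So $\cH_d$ is a finite $R_d$-module under
\[
g\star\xi=\sum_\lambda g(\str\lambda)\,\xi_\lambda\sigma^\lambda,\qquad g\star[f]=[gf].
\]
This is the module structure meant below. An expression such as $R\cH_d$ refers to left multiplication of operators.

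Let $J_\lambda=\{a:\lambda_a>0\}$, and write $x_C=\sum_{a\in C}[x_a]$. The coefficient of $\sigma^\lambda$ in $[f]$ is $c_\lambda[f]\cdot\kappa(\str\lambda,x_{J\setminus J_\lambda})$, where
\begin{equation}\label{eq:c}
c_\lambda[f]=\sum_{C_1+\dots+C_k=\lambda}f(z_1,\dots,z_k)\prod_l\kappa\big(z_l,x^l_{J_\lambda\setminus C_l}\big).
\end{equation}
This function involves only the $x_a$ with $a\in J_\lambda$. An element of $\cH_d$ is determined by its $c_\lambda$, and every multipartition of $d$ occurs as some $\lambda$. Hence $\cH_d$ does not depend on $v\ge d$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(a)] $V_{e_1}\cdots V_{e_k}=R\,[R_{\ue}]$. Hence $\cA^+_d=R\cH_d$.
\item[(b)] $\gr\cH_d=\bigoplus R'_\lambda r^\lambda$, summed over dominant $\lambda\ge0$ of degree $d$. Here $R'_\lambda\subset R_\lambda$ consists of the functions independent of the $x_b$ with $b\notin J_\lambda$. Hence $\cH_d$ is flat over $\Lambda$, and $\bar\cH_d$ embeds in $\bar\cA$.
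\item[(c)] Let $\cN\subset\cH_v$ be a submodule with $\cA_v^+=R\sigma+R\cN$. Then
\[
\cH_v/\cN\cong R/\{f:f\sigma\in R\cN\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathsf tD$ for the translate of a divisor $D$ by $\hbar$.

(a) The product $V_{e_1}\otimes_R\dots\otimes_RV_{e_k}$ is the ring of functions on the finite $R$-scheme of tuples $(D;z_1,\dots,z_k)$ with $z_l\le D+\sum_{l'<l}(\mathsf tz_{l'}-z_{l'})$. A function $g$ gives the operator $\sum g(x_J;z_1,\dots,z_k)r^{C_1}\cdots r^{C_k}$. The closed points of this scheme are $\Sigma$-points, so $R_{\ue}$ maps to its ring of functions. That ring is generated by $R$ and the power sums of the $z_l$.

(b) The inclusion $\subset$ follows from Proposition \ref{prop:pbw} and \eqref{eq:c}. Conversely, let $\lambda=\sum_l\omega_{d_l}$ with $d_1\ge d_2\ge\cdots$. For $f\in R_{\ud}$, the leading term of $[f]$ is $f(x_{\omega_{d_1}},\mathsf tx_{\omega_{d_2}},\mathsf t^2x_{\omega_{d_3}},\dots)\,r^\lambda$. These coefficients form a ring containing $R_{d_1}$ and the power sums of the level sets of $\lambda$ in $J_\lambda$, so they fill $R'_\lambda$. The last assertion holds because $R_\lambda/R'_\lambda$ has no $\theta(\hbar)$-torsion.

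(c) Suppose $\sum_tg_t\xi_t=0$ with $g_t\in R$ and $\xi_t\in\cH_v$. Then $\sum_tg_t\,c_\lambda(\xi_t)=0$ for each $\lambda$. Since $\deg\lambda=v$, we can specialize the $x_b$ with $b\notin J_\lambda$ so that $x_J=\str\lambda$. This gives $\sum_tg_t\star\xi_t=0$. So $g\xi\mapsto g\star\xi$ is a well-defined $R$-linear retraction $\cA^+_v\to\cH_v$. It fixes $R\sigma$ and maps $R\cN$ onto $\cN$. The claim follows.
\end{proof}

For $R_{d_i}$-modules $M_i$, let $M_1\boxtimes\dots\boxtimes M_r$ be their tensor product over $\Lambda$, localized to a module over $R_{(d_1,\dots,d_r)}$. There is a multiplication $\cH_{d_1}\boxtimes\cH_{d_2}\to\cH_{d_1+d_2}$, given by
\[
f\cdot(\xi\boxtimes\eta)\longmapsto\sum_{\lambda,\nu}f\big(\str\lambda,\sigma^\lambda(\str\nu)\big)\,\xi_\lambda\sigma^\lambda\,\eta_\nu\sigma^\nu .
\]
On the elements $[f]$ it concatenates compositions. By Lemma \ref{lem:H}(b), it is commutative modulo $\theta(\hbar)$.

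\subsection{Factorization}
Fix a composition $\ud=(d_1,\dots,d_r)$ of $d$. Let $U=U_{\ud}\subset\Spec R_{\ud}$ be the affine open set of \emph{separated} tuples $(D_1,\dots,D_r)$. These are the tuples for which no difference of points from two different $D_i$ lies in
\begin{equation}\label{eq:sep}
\{0,\ \pm\hbar,\ \pm m_h,\ \pm(\hbar-m_h):h\in Q_1\}.
\end{equation}
The map $U\to\Spec R_d$ is \'etale. Over $U$, a subdivisor $z_l$ of $\sum_iD_i$ is uniquely a sum $\sum_iz_{l,i}$ with $z_{l,i}\le D_i$. So, for a composition $\ue$ of $d$,
\begin{equation}\label{eq:split}
R_{\ue}\otimes_{R_d}\cO(U)=\prod\,(R_{\ue^1}\boxtimes\dots\boxtimes R_{\ue^r})|_U .
\end{equation}
The product runs over the \emph{splittings} $\ue=\ue^1+\dots+\ue^r$, where $\ue^i$ has sum $d_i$ and may have zero terms. On each factor we have the unit
\[
u=\prod_{i\ne j}\ \frac{\prod_{l'<l}\kappa(z_{l,i},\mathsf tz_{l',j})}{\prod_{l'\le l}\kappa(z_{l,i},z_{l',j})}.
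\]
If $\ue$ is a concatenation of compositions of $d_1,\dots,d_r$, it has an \emph{obvious} splitting. For that splitting, $u$ equals $u_0=\prod_{j<i}\kappa(D_i,\mathsf tD_j)/\kappa(D_i,D_j)$.

\begin{lemma}\label{lem:fact}
There is an isomorphism
\[
\Psi:\cH_d\otimes_{R_d}\cO(U)\longrightarrow(\cH_{d_1}\boxtimes\dots\boxtimes\cH_{d_r})|_U
\]
such that $\Psi[f]=([\,\cdot\,]\boxtimes\dots\boxtimes[\,\cdot\,])(uf)$ for $f$ in any factor of \eqref{eq:split}. The source is generated by the image of the multiplication $\cH_{d_1}\boxtimes\dots\boxtimes\cH_{d_r}\to\cH_d$.
\end{lemma}

\begin{proof}
Over $U$, each string of $\str\lambda$ lies in a single $D_i$. So the base change of $c_\lambda$ has one component for each partition $J_\lambda=J^1\sqcup\dots\sqcup J^r$ such that $\lambda^i=\lambda|_{J^i}$ has degree $d_i$. By flatness of $U$ over $R_d$, these components detect whether an element of the source is zero. The maps $c_{\lambda^1}\boxtimes\dots\boxtimes c_{\lambda^r}$ do the same for the target, because the $\cH_{d_i}$ and the function fields receiving them are flat over $\Lambda$.

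Now substitute
\[
x^l_{J^j\setminus C_l}=x_{J^j}+\sum_{l'<l}\mathsf tz_{l',j}-\sum_{l'\le l}z_{l',j}
\]
into the factors $\kappa(z_{l,i},x^l_{J^j\setminus C_l})$ of \eqref{eq:c} with $i\ne j$. The given component of $c_\lambda[f]$ becomes
\[
\prod_{i\ne j}\kappa(\str\lambda^i,x_{J^j})\cdot\big(c_{\lambda^1}[\,\cdot\,]\boxtimes\dots\boxtimes c_{\lambda^r}[\,\cdot\,]\big)(uf).
\]
The first factor is nonzero and does not depend on $f$, $\ue$ or the splitting. So $\Psi$ is well defined and injective. The obvious splittings of concatenations already map onto the target, which proves the rest.
\end{proof}

\subsection{Flatness}
Let $\chi:\Z^{Q_0}\to\mathbb R$ be linear. The \emph{slope} of $d$ is $\chi(d)/|d|$. The \emph{polygon} of a composition of $d$ is the least concave function on $[0,|d|]$ lying above the points $(|p|,\chi(p))$, where $p$ runs over the partial sums, including $0$ and $d$. Let $L^r\subset\bar\cH_d$ be spanned by the $[R_{\ue}]$ such that $\ue$ has at least $r$ terms. Define
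\[
\cH^\chi_d=\cH_d\Big/\sum_{\ue\text{ with nonlinear polygon}}[R_{\ue}],\qquad\qquad\cP_d=\bar\cH_d/L^2 .
\]

\begin{theorem}\label{thm:flat}
\begin{enumerate}
\item[(a)] $\cH^\chi_d$ is flat over $\Lambda$.
\item[(b)] $\cP_d$ is flat over $\bar\Lambda$, and multiplication gives isomorphisms
\[
\Big(\bigoplus_{d_1+\dots+d_r=d}\cP_{d_1}\boxtimes\dots\boxtimes\cP_{d_r}\Big)^{\mathfrak S_r}\cong L^r/L^{r+1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a closed point $s\in\Spec\Lambda$, write $M(s)$ for the fiber of a module $M$. We use two facts. The first is the local criterion \cite[Theorem 22.5]{Mat}. A map of finite $R_d$-modules that has $\Lambda$-flat target and is injective on every such fiber is injective with $\Lambda$-flat cokernel. The same holds over $\bar\Lambda$.

The second is that restriction $M(s)\to M(s)|_{U_{\ud}}$ is injective for $M=\boxtimes_i\cH^\chi_{d_i}$ and for $M=\boxtimes_i\cP_{d_i}$. Indeed, translating all coordinates by an element of $\Sigma$ fixes each $r^C$, and so preserves each $[R_{\ue}]$. Thus $\Sigma^r$ acts on $M(s)$, covering independent translations of the $D_i$. There are finitely many associated points, so each is fixed by a subgroup of finite index. As $\Sigma$ is infinite and \eqref{eq:sep} is finite, this subgroup moves any closed point into $U_{\ud}$. So all associated points lie in $U_{\ud}$.

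(a) Order the finitely many polygons totally, refining the pointwise order. Let $L_{>\Pi}\subset\cH_d$ be spanned by the $[R_{\ue}]$ whose polygon comes after $\Pi$. Multiplication induces
\[
\varphi_\Pi:\bigoplus_{\ud}\cH^\chi_{d_1}\boxtimes\dots\boxtimes\cH^\chi_{d_r}\longrightarrow\cH_d/L_{>\Pi},
\]
where $\ud$ runs over the compositions with polygon $\Pi$ and strictly decreasing slopes. Every composition with polygon $\Pi$ refines one of these, so the cokernel is $\cH_d/L_{\ge\Pi}$. The linear polygon is the smallest. By descending induction and the local criterion, it suffices to show that $\varphi_\Pi$ is injective on fibers.

Fix $\ud$ in the sum, and let $\Psi'$ be $\Psi$ followed by the projection to $(\boxtimes_i\cH^\chi_{d_i})|_U$. A splitting of $\ue$ contributes to $\Psi'$ only if every $\ue^i$ has linear polygon. In that case each partial sum $p=\sum_ip^i$ of $\ue$ satisfies
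\[
\chi(p)\le\sum_i\frac{\chi(d_i)}{|d_i|}\,|p^i|\le\Pi(|p|),
\]
because $0\le|p^i|\le|d_i|$. Hence $\Psi'$ kills $L_{>\Pi}$. Since the slopes strictly decrease, $(|p|,\chi(p))$ can be the $j$-th vertex of $\Pi$ only if $p^i=d_i$ for $i\le j$ and $p^i=0$ for $i>j$. So if $\ue$ has polygon $\Pi$, it contributes only when it refines $\ud$, and then only through the obvious splitting. Therefore $\Psi'\varphi_\Pi(y)=u_0\,y_{\ud}|_U$. This identity passes to the fiber at $s$, where the second fact gives injectivity.

(b) Multiplication maps the left side to $\bar\cH_d/L^{r+1}$, with image $L^r/L^{r+1}$ by commutativity. Again it suffices to prove injectivity on fibers. Fix $\ud$ of length $r$, and compose $\Psi$ with the projection to $(\boxtimes_i\cP_{d_i})|_U$. A splitting now contributes only if each $\ue^i$ has exactly one nonzero term. So $L^{r+1}$ is killed. For $\ue$ of length $r$, the contributing splittings are the permutations carrying $\ue$ to $\ud$, and for these $u=1$ at $\hbar=0$. An invariant element $y$ is therefore sent to $r!\,y_{\ud}|_U$, and the second fact applies.
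\end{proof}

Call $d$ \emph{$\chi$-simple} if it is not a sum of two nonzero vectors $d_1,d_2$ of equal slope with $\cH^\chi_{d_1}\ne0$ and $\cH^\chi_{d_2}\ne0$. The \emph{origin} is the point where all coordinates, including $m_h$ and $\hbar$, are zero.

\begin{corollary}\label{cor:origin}
The module $\cP_d$ embeds in its completion at the origin. If $d$ is $\chi$-simple, the same holds for $\cH_d^\chi$, and $\cH^\chi_d/\theta(\hbar)=\cP_d$.
\end{corollary}

\begin{proof}
Let $M$ be either module. For any composition $(d_1,d_2)$ of $d$, at least one of $\cH_{d_1}\boxtimes\cH_{d_2}$ and $\cH_{d_2}\boxtimes\cH_{d_1}$ maps to zero in $M$. Commutativity now gives the last assertion. Lemma \ref{lem:fact} gives $M\otimes\cO(U_{(d_1,d_2)})=0$.

So at any point of the support of $M$, the points of the divisor are connected to one another by differences from \eqref{eq:sep}. Choosing spanning trees, we see that the support lies in the union of the images of finitely many subgroups
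\[
\{x_a=x_{a_0}+\ell_a(m,\hbar)\text{ for all }a\}\cong E\times S,
\]
where the $\ell_a$ are integral linear forms. The closure in $E^{(d)}\times S$ of an associated point of $M$ is stable under an infinite group of translations, hence under $E$. By flatness it dominates $S$, or $\{\hbar=0\}$ in the case of $\cP_d$. It is therefore one of these images, or the part of one lying over $\hbar=0$. In either case it contains the origin.
\end{proof}

\section{The Hikita conjecture}\label{sec:hikita}

We first express the fixed scheme and the $B$-algebra through the Hall algebra, and then compare them with elliptic cohomology.

\subsection{Fixed points and the $B$-algebra}
Let $\chi(v)=0$. Call $\chi$ \emph{generic} if $\chi(d)\neq0$ for $0<d<v$. Let $\cA^{\mathrm{dec}}\subset\cA^+_v$ be the sum of the products $V_{e_1}\cdots V_{e_k}$ over the compositions of $v$ with $k\ge2$. Let $\cA^{\mathrm{un}}$ be the sum over those having a partial sum with $\chi>0$. Put
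\[
I^{\mathrm{dec}}=\{f\in R:f\sigma\in\cA^{\mathrm{dec}}\},\qquad I^{\mathrm{un}}=\{f\in R:f\sigma\in\cA^{\mathrm{un}}\}.
\]
We have $\cA^+_v=R\sigma+\cA^{\mathrm{dec}}$. For generic $\chi$ we also have $\cA_v^+=R\sigma+\cA^{\mathrm{un}}$, since in Proposition \ref{prop:pbw} we may put a factor with $\chi>0$ first. So Lemma \ref{lem:H}(c) gives
\begin{equation}\label{eq:cyclic}
\cP_v\cong R/(I^{\mathrm{dec}},\theta(\hbar)),\qquad\qquad\cH^\chi_v\cong R/I^{\mathrm{un}}\quad(\chi\text{ generic}).
\end{equation}
By Corollary \ref{cor:origin}, both rings embed in their completions at the origin. The exponential map identifies the completion $\hat R$ with a ring that is independent of $E$.

\begin{lemma}\label{lem:indep}
The ideals $\hat RI^{\mathrm{dec}}$ and $\hat RI^{\mathrm{un}}$ are independent of $E$.
\end{lemma}

\begin{proof}
The shifts fix the origin, so they act on $\hat P=\hat R\otimes_RP$. In exponential coordinates $\theta(x)/x$ is a unit. So $\hat V_d=\hat RV_d$ is independent of $E$ and is an $\hat R$-bimodule. It follows that $\hat RV_{e_1}\cdots V_{e_k}=\hat V_{e_1}\cdots\hat V_{e_k}$. Intersection with $R\sigma$ commutes with the flat base change $R\to\hat R$.
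\end{proof}

Let $\kac_v(q)$ be the Kac polynomial, which counts the absolutely indecomposable representations of $Q$ of dimension $v$ over $\mathbb F_q$.

\begin{theorem}\label{thm:fixed}
We have $\cM^{\rA'}=Z_v\times\C^\times$, where $Z_v$ is given on each chart by the ideal $(I^{\mathrm{dec}},\theta(\hbar))$. The scheme $Z_v$ is flat over $E_F$. For $E=\C$, its fiber over $0$ has Hilbert series
\[
\frac{t^{1-\langle v,v\rangle}\,\kac_v(t^{-1})}{1-t}.
\]
For every $E$, we have $\cP_v\ne0$ if and only if $\kac_v\ne0$.
\end{theorem}

\begin{proof}
The ideal of the fixed scheme is generated by the $\bar\cA_d$ with $d\notin\Z v$, hence by the $\bar V_d$ with $0<d<v$. So its coordinate ring is the quotient of $\bar R[\sigma^{\pm1}]$ by the images of the relations of Lemma \ref{lem:rel}. Only relations of degree $v$ have nonzero image. Such a relation says that some $f\sigma$ lies in $\cA^{\mathrm{dec}}+\theta(\hbar)\cA_v^+$, which means $f\in(I^{\mathrm{dec}},\theta(\hbar))$. Conversely, $I^{\mathrm{dec}}$ vanishes on the fixed scheme. This proves the first assertion. Flatness follows from \eqref{eq:cyclic} and Theorem \ref{thm:flat}.

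Let $E=\C$. Give the coordinates degree $1$ and give $\sigma^\lambda$ degree $\langle v,\deg\lambda\rangle$. Then $r^{\omega_d}$ has degree $\langle d,d\rangle$. By Lemma \ref{lem:H}(b), the Hilbert series of $\cH_d(0)$ is the coefficient of $y^d$ on the left side of Hua's formula \eqref{eq:hua}. By Theorem \ref{thm:flat}(b), it is also the Hilbert series of the degree $d$ part of $\Sym\big(\bigoplus_e\cP_e(0)\big)$. By induction on $d$, the series of $\cP_d(0)$ is $t\,\kac_d(t^{-1})/(1-t)$. The generator $\sigma$ of $\cP_v$ has degree $\langle v,v\rangle$, which gives the formula.

The last assertion follows from the case $E=\C$, Corollary \ref{cor:origin} and Lemma \ref{lem:indep}.
\end{proof}

\begin{example}
Take one vertex with $g$ loops, and $v=2$. Write $\xi_f\in\bar V_1$ for the operator with dressing $f$. The relations are
\[
\xi_1\xi_{f^2}-\xi_f^2=\big(f(x_1,x_2)-f(x_2,x_1)\big)^2\kappa(x_1,x_2)\kappa(x_2,x_1)\,\sigma .
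\]
So $Z_2$ is the divisor $\prod_h\theta(x_1-x_2+m_h)\,\theta(x_2-x_1+m_h)=0$. This agrees with $\kac_2(q)=q^{2g-1}(1+q^2+\dots+q^{2g-2})$.
\end{example}

Let $\cJ^\chi=\sum_{\chi(d)>0}\cA_d\,\cA$, a graded right ideal. If $\chi(d)>0$, each product of degree $d$ in Proposition \ref{prop:pbw} has a factor with $\chi>0$, which we may put first. Hence
\begin{equation}\label{eq:J}
\cJ^\chi=\sum_{0<d<v,\ \chi(d)>0}V_d\,\cA .
\end{equation}

\begin{theorem}\label{thm:Balg}
Let $\chi$ be generic. Then $\cA_0/\cJ^\chi_0=R/I^{\mathrm{un}}$, and $\cA_d\subset\cJ^\chi$ whenever $\chi(d)=0$ and $d\notin\Z v$.
\end{theorem}

\begin{proof}
A product in Proposition \ref{prop:pbw} with $k\ge1$ and $\chi$-degree zero has a factor with $\chi>0$. This gives the second assertion and $\cA_0=R+\cJ_0$, where $\cJ_0=\cJ_0^\chi$. Put $I=R\cap\cJ_0$. Clearly $I^{\mathrm{un}}\subset I$. Since $\cA_v^+=R\sigma+\cA^{\mathrm{un}}$, we have an exact sequence
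\[
0\to I/I^{\mathrm{un}}\to\cJ_0/\cA^{\mathrm{un}}\sigma^{-1}\xrightarrow{\ \psi\ }\cA_0/\cA^+_v\sigma^{-1}\to0 .
\]
The last term has no $\theta(\hbar)$-torsion. We will show that $\psi$ is injective modulo $\theta(\hbar)$. Then $I/I^{\mathrm{un}}$ vanishes modulo $\theta(\hbar)$, and hence at the origin by Nakayama's lemma. As $R/I^{\mathrm{un}}$ embeds in its completion, this gives $I=I^{\mathrm{un}}$.

Genericity forces $v$ to be indivisible. By \eqref{eq:J} we may perturb $\chi$ to a real functional whose kernel on $\Z^{Q_0}$ is $\Z v$. Let $\xi,\eta\in\bar\cA$ have opposite degrees outside $\Z v$. Define $(\xi,\eta)\in\cJ_0/\theta(\hbar)\cJ_0$ to be the product of lifts, with the factor of positive $\chi$-degree on the left. This pairing is well defined and symmetric. We claim that
\begin{equation}\label{eq:frob}
(\xi,\eta\zeta)=(\xi\eta,\zeta)
\end{equation}
whenever both sides are defined. If $\xi$ and $\zeta$ have $\chi$-degrees of opposite signs, both sides are represented by $\xi\eta\zeta$ or both by $\zeta\eta\xi$. If both degrees are positive, the two sides are represented by $\xi\zeta\eta$ and $\zeta\xi\eta$, and each of these represents $(\xi\zeta,\eta)$. If both are negative, use $\eta\zeta\xi$ and $\eta\xi\zeta$ in the same way.

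Define $\gamma:\bS_0\to\cJ_0/\theta(\hbar)\cJ_0$ by $\gamma(\bar R)=0$ and
\[
\gamma(\xi_1\cdots\xi_k\sigma^n)=(\xi_1,\ \xi_2\cdots\xi_k\sigma^n),\qquad\xi_l\in\bar V_{d_l},\quad 0<d_l<v .
\]
By \eqref{eq:frob} this expression is symmetric and $\bar R$-balanced, so $\gamma$ is well defined. It is surjective by \eqref{eq:J}, and it maps $\bS_v^+\sigma^{-1}$ into the image of $\cA^{\mathrm{un}}\sigma^{-1}$.

The kernel of $\bS_0\to\bar\cA_0$ is spanned by products $y\rho$, where $y$ is a monomial and $\rho$ is a relation from Lemma \ref{lem:rel}. If $y$ has a factor $\xi\in\bar V_d$, then $\gamma(y\rho)=(\xi,0)=0$. Otherwise $\deg\rho=v$ and $y\rho\in\bS^+_v\sigma^{-1}$. So $\gamma$ descends to a surjection from the target of $\bar\psi$ to its source. By construction $\bar\psi\gamma$ is the identity. Thus $\bar\psi$ is injective.
\end{proof}

Next we remove the genericity assumption. The use of a charge together with its complement parallels the treatment of the classical additive case in \cite{OAI}.

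\begin{prop}\label{prop:regular}
Suppose that $v$ is indivisible and that all $\chi$-semistable points of $\mu^{-1}(0)$ are stable. Let $\chi'$ be a small generic perturbation of $\chi$. Then $\chi$ and $\chi'$ have the same semistable points in $\mu^{-1}(0)$, and $\cJ^\chi=\cJ^{\chi'}$. Moreover $\cA_d\subset\cJ^\chi$ whenever $\chi(d)=0$ and $d\notin\Z v$.
\end{prop}

\begin{proof}
A $\chi$-stable point is $\chi'$-stable, and a $\chi'$-semistable point is $\chi$-semistable. This gives the first assertion. By \eqref{eq:J} and Proposition \ref{prop:pbw}, the others follow once we show that $V_d\subset\cJ^\chi$ for all $0<d<v$ with $\chi(d)=0$.

Suppose this fails for $d$. Then $\cH_d^\chi\ne0$ by Lemma \ref{lem:H}(a). By induction, $d$ is a sum of $\chi$-simple vectors $e$ with $\chi(e)=0$ and $\cH_e^\chi\ne0$. For each of these, Corollary \ref{cor:origin} and Nakayama's lemma give $\cP_e\ne0$. So $\kac_e\ne0$ by Theorem \ref{thm:fixed}.

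The substitution $x\mapsto-x$, $\sigma^\lambda\mapsto\sigma^{-\lambda}$ identifies $\cA$ with the algebra of the opposite quiver. It takes $V_d$ to $V_{v-d}\sigma^{-1}$ and $\cJ^\chi$ to $\cJ^{-\chi}$. So $v-d$ is also a sum of vectors $e$ with $\chi(e)=0$ and $\kac_e\ne0$. By (A4), there are $\chi$-semistable points with $\mu=0$ in dimensions $d$ and $v-d$. Their direct sum is semistable but not stable, a contradiction.
\end{proof}

\subsection{Equivariant cohomology of quiver varieties}
In this subsection $E=\C$, so that $R=H^*_{G\times\bT}(\bfM)$, where $\bfM=N\oplus\hbar N^*$. The moment map takes values in $\hbar\fg_0$, where $\fg_0\subset\fg$ is the subspace of total trace zero. We write $\eu$ for the Euler class.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item[(a)] If $f\in I^{\mathrm{un}}$, then $f\eu(\hbar\fg_0)$ restricts to zero on $\bfM^{ss}$.
\item[(b)] If $f\in I^{\mathrm{dec}}$, then $f\eu(\hbar\fg_0)$ is $\hbar$ times a class supported on $\mu^{-1}(0)$.
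\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ue$ be a composition of $v$ with $k$ terms. Let $\nu$ be a coweight whose level sets, in decreasing order, have degrees $e_1,\dots,e_k$. Superscripts below refer to $\nu$-weights. For $g\in R_{\ue}$, the coefficient of $\sigma$ in $[g]$ is
\begin{align*}
c(g)&=\sum_{J=C_1\sqcup\dots\sqcup C_k}g\prod_{l<l'}\kappa(x_{C_l},x_{C_{l'}})\,\kappa(x_{C_{l'}},\mathsf tx_{C_l})\\
&=\pm\sum_{w\in W/W_\nu}w\left(\frac{g\,\eu(\bfM^{>0})}{\eu(\fg^{>0})\,\eu(\hbar\fg^{>0})}\right).
\end{align*}
By Lemma \ref{lem:H}(a), $f$ is a sum of such terms, over the compositions defining $\cA^{\mathrm{un}}$ or $\cA^{\mathrm{dec}}$.

Let $\mathfrak p\subset\fg^{\le0}$ be the subspace of codimension $k$ on which each of the $k$ diagonal blocks has total trace zero. Then $\eu(\hbar\fg_0)=\hbar^{k-1}\eu(\hbar\mathfrak p)\eu(\hbar\fg^{>0})$. Localization for the proper map $\pi:G\times_{G^{\le0}}\bfM^{\le0}\to\bfM$ gives
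\[
c(g)\eu(\hbar\fg_0)=\pm\hbar^{k-1}\,\pi_*\big(g\,\eu(\hbar\mathfrak p)\big).
\]
For each partial sum $p$ of $\ue$, a point in the image of $\pi$ has a subrepresentation of dimension $v-p$. If $\chi(p)>0$, the point is unstable. This proves (a).

The map $\mu\circ\pi$ is a section of the bundle with fiber $\hbar\mathfrak p$. So $\eu(\hbar\mathfrak p)$ is supported on $\pi^{-1}\mu^{-1}(0)$. This proves (b).
\end{proof}

The next lemma is in the spirit of hyperk\"ahler abelianization \cite{HP}.

\begin{lemma}\label{lem:gysin}
Let $\iota:X\to Y$ be a closed embedding of smooth varieties, equivariant for a torus $\bT'$. Suppose that $Y^{\bT'}$ is projective, that $H^*_{\bT'}(X)$ is free over $H^*_{\bT'}(\mathrm{pt})$, and that $\iota^*$ is surjective. Then $\iota_*$ is injective on equivariant cohomology.
\end{lemma}

\begin{proof}
Define integrals by localization. If $\iota_*f=0$, then $\int_Xf\,\iota^*g=\int_Y(\iota_*f)\,g=0$ for all $g$. By Poincar\'e duality on $X^{\bT'}$, the localized pairing on $X$ is nondegenerate. So $f$ is torsion, hence zero.
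\end{proof}

\subsection{The isomorphism $\Ell_\bT(X)\cong\Spec B_\chi(\sA)$}
As recalled in Appendix \ref{sec:app}, a framed quiver is encoded by a quiver with a vertex $\infty$ such that $v(\infty)=1$. Its gauge group is $G'=\prod_{i\ne\infty}GL_{v(i)}$, and $G=G'\times\C^\times$, where $\C^\times$ is the group of scalars. Put $\bT'=\bT\times\C^\times$, so that $\Ell_{\bT'}(X)=E\times\Ell_\bT(X)$ is a closed subscheme of $\cB$.

\begin{theorem}\label{thm:ideal}
For $v(\infty)=1$ and generic $\chi$, the ideal of $\Ell_{\bT'}(X)$ on every chart is $I^{\mathrm{un}}$.
\end{theorem}

\begin{proof}
First let $E=\C$. By (A1) and (A2), Lemma \ref{lem:gysin} applies to $X\subset Y=\bfM^{ss}/G'$. For $f\in I^{\mathrm{un}}$ we have $\iota_*(f|_X)=f\eu(\hbar\fg_0)|_Y=0$, so $f|_X=0$. We obtain a graded surjection $R/I^{\mathrm{un}}\to H^*_{\bT'}(X)$. Both sides are free over $\Lambda$, the first by \eqref{eq:cyclic} and Theorem \ref{thm:flat}. Their fibers at $0$ have the same Hilbert series, by Corollary \ref{cor:origin}, Theorem \ref{thm:fixed} and (A1). So the map is an isomorphism.

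For general $E$, both ideals are the contractions of their completions at the origin, by Corollary \ref{cor:origin} and (A2). By Lemma \ref{lem:indep} and (A2), these completions are the same as for $E=\C$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $X$ be a Nakajima quiver variety for which semistable points are stable, and let $\sA'$ and $\cM'$ be attached to $(G',N)$. Then
\[
\Ell_\bT(X)=\Spec B_\chi(\sA'),\qquad\Ell_F(X)\cong(\cM')^{\rA}.
\]
\end{corollary}

\begin{proof}
The coordinates $x_a-x_\infty$ and $x_\infty$ give $\cB=\cB'\times E$, and $R$ is faithfully flat over the chart ring $R'$ of $\cB'$. The conditions of Definition \ref{def:A} commute with this pullback. So for $d(\infty)=0$ we have $\cA_d=R\cA'_d\cong R\otimes_{R'}\cA'_d$. If also $e(\infty)=0$, then $\cA_d\cA_e=\cA_d\cA'_e=R\cA'_d\cA'_e$. Since $\sigma$ is a unit of $\chi$-degree zero, we get
\[
R\otimes_{R'}B_\chi(\cA')=\bigoplus_{d(\infty)=0,\ \chi(d)=0}\cA_d/\cJ^\chi_d .
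\]
By Proposition \ref{prop:regular} and Theorem \ref{thm:Balg}, this is $R/I^{\mathrm{un}}$, formed with a generic perturbation of $\chi$. Theorem \ref{thm:ideal} and faithful flatness give the first assertion. The second follows from \eqref{eq:limit} and (A2).
\end{proof}

\subsection{Arbitrary dimension vectors}
Now let $v\ne0$ be arbitrary, and let $\widetilde X\subset\widetilde Y$ be as in (A3). Let $\pi:E_T\times E_F\to E^{(v)}\times E_F$ be the quotient map. It is finite and flat, so $\mathcal L=(\pi_*\cO)^{\mathrm{sgn}}$ is a line bundle.

\begin{theorem}\label{thm:sign}
The closed subscheme $\widetilde Z=E\times\Ell_F(\widetilde X)$ of $E_T\times E_F$ is $W$-stable, and
\[
(\pi_*\cO_{\widetilde Z})^{\mathrm{sgn}}=\mathcal L|_{Z_v}
\]
as quotients of $\mathcal L$.
\end{theorem}

\begin{proof}
On every chart, the rings of functions on $\widetilde Z$ and on $Z_v$ embed in their completions at the origin. These completions do not depend on $E$. So we may assume $E=\C$. Then $W$-stability is part of (A3), and $\mathcal L$ is generated by the Vandermonde product $\Delta=\eu(\fn)$.

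Let $f\in I^{\mathrm{dec}}$. The locus $\mu=0$ in $\widetilde Y$ lies in $\widetilde X$. So Lemma \ref{lem:support}(b) gives a class $c\in H^*_{\bT'}(\widetilde X)$ with
\[
\iota_*\big(f\eu(\hbar\fn)\big)=f\eu(\hbar\fg_0)=\hbar\,\iota_*c .
\]
By Lemma \ref{lem:gysin}, $f\eu(\hbar\fn)=\hbar c$ on $\widetilde X$. Setting $\hbar=0$, we see that $f\Delta$ vanishes on $\widetilde Z$. Thus multiplication by $\Delta$ is a surjection $\C[Z_v]\to\C[\widetilde Z]^{\mathrm{sgn}}$ of degree $\dim\fn$. Both sides are free over $\bar\Lambda$. Their Hilbert series match by Theorem \ref{thm:fixed} and (A3), so the map is an isomorphism.
\end{proof}

\appendix
\section{Quiver varieties and Kac polynomials}\label{sec:app}

We keep the notation of Sections \ref{sec:quiver} and \ref{sec:hikita}. For $\chi(v)=0$, a point of $\bfM$ is \emph{semistable} if the dimension vector $d$ of every subrepresentation has $\chi(d)\ge0$. It is \emph{stable} if the inequality is strict for $0<d<v$ \cite{Ki}. Following \cite{CB}, a framing $w$ is encoded by a vertex $\infty$ with $v(\infty)=1$ and $w(i)$ arrows $\infty\to i$. A character of $G'$ extends uniquely so that $\chi(v)=0$. The Nakajima variety is $X=\mu^{-1}(0)^{ss}/G'$, and $F$ contains the framing torus. In (A1) and (A2), $\chi$ is generic.

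\smallskip\noindent\textbf{(A1)}
The variety $Y=\bfM^{ss}/G'$ is smooth and is projective over $\bfM\git G'$. Since $\bT$ contains the dilations of $\bfM$, the fixed locus $Y^\bT$ is projective. The subvariety $X$ is the transverse zero locus of the section $\mu$ of $\hbar\fg_0$. It has no odd cohomology, and
\[
\sum_j\dim H^{2j}(X)\,t^j=t^{1-\langle v,v\rangle}\kac_v(t^{-1}).
\]
See \cite{CV}, and also \cite[(2.3.11)]{HV}.

\smallskip\noindent\textbf{(A2)}
The ring $H_\bT^*(X)$ is free over $H^*_\bT(\mathrm{pt})$ and is generated over it by tautological classes \cite[Theorem 1.2, Corollary 1.5]{MN}. For each of the three groups $E$, the tautological bundles define a closed embedding $\Ell_\bT(X)\to\Ell_{G'\times\bT}(\mathrm{pt})$ \cite[\S\S2.4--2.5]{AO}. The fixed loci of all subgroups of $\bT$ are equivariantly formal \cite[Lemma 2.1]{AO}. Hence $\Ell_\bT(X)$ is finite and flat over $S$, and its formation commutes with restriction to subtori. Its fiber over $0\in S$ is supported at the origin. Its completion there is that of $\Spec H^*_\bT(X)$, compatibly with Chern roots. By finiteness and flatness, the closure of every associated point contains the origin. So on every chart, the ring of functions on $E\times\Ell_\bT(X)$ embeds in its completion at the origin. The same holds for subtori of $\bT$.

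\smallskip\noindent\textbf{(A3)}
Let $v\neq0$ be arbitrary. Attach to each vertex $i$ a chain of new vertices of dimensions $v(i)-1,\dots,1$, with arrows pointing towards $i$ on which $F$ acts trivially. Some vertex now has dimension $1$ and can serve as $\infty$. Choose a generic stability condition that is negative on the new vertices. Let $\widetilde X$ be the resulting Nakajima variety. Let $\widetilde Y$ be the moduli space of stable representations of the double of $Q$ together with the inward arrows only. As in (A1), $\widetilde Y$ is smooth and $\widetilde Y^\bT$ is projective.

On both spaces, the kernels of the composite inward maps form a subrepresentation supported on the new vertices, so they vanish. The inward maps therefore define full flags. Let $\fn$ be the bundle of endomorphisms that strictly lower these flags. On $\widetilde X$, the outward maps are restrictions of $\pm\mu$, where $\mu$ is the moment map of $Q$. They preserve the intersections of the flags with any subrepresentation of the double of $Q$, and these intersections suffice to test stability. So $\widetilde X\subset\widetilde Y$ is the transverse zero locus of the section $\mu$ of $\hbar(\fg_0/\fn)$. By (A2), the graded pieces of the flags embed $\widetilde Z=E\times\Ell_F(\widetilde X)$ in $E_T\times E_F$.

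Let $E=\C$. Varying the complex moment map parameter deforms $\widetilde X$ to $\mu^{-1}(\beta)/T$, where $\beta$ is a generic diagonal element of $\fg_0$. This identifies their cohomology \cite[Appendix]{CV}, compatibly with $F$ and with the tautological line bundles. So the ideal of $\widetilde Z$ is the kernel of $\bar P\to H^*_{T\times F}(\mu^{-1}(\beta))$ for every generic $\beta$. Since $W$ permutes these level sets, the ideal is $W$-stable. The resulting action on $H^*(\widetilde X)$ is the one of \cite{HLV}. By \cite[Theorem 1.4]{HLV} and Poincar\'e duality,
\[
\sum_j\dim H^{2j}(\widetilde X)^{\mathrm{sgn}}\,t^j=t^{\dim\fn+1-\langle v,v\rangle}\kac_v(t^{-1}).
\]

\smallskip\noindent\textbf{(A4)}
The polynomial $\kac_e$ does not depend on the orientation of $Q$. It is nonzero exactly when $Q$ has an indecomposable complex representation of dimension $e$ \cite{Kac}. If in addition $\chi(e)=0$, that representation lifts to a point of $\mu^{-1}(\chi)$ \cite[Theorem 3.3]{CB}. On a closed orbit in $\mu^{-1}(\chi)$ there is a zero of the real moment map. Hyperk\"ahler rotation turns it into a $\chi$-semistable point of $\mu^{-1}(0)$ \cite{Ki,Nak}. By taking direct sums, such a point exists in every dimension that is a sum of vectors $e$ with $\kac_e\ne0$ and $\chi(e)=0$.

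\smallskip\noindent\textbf{(A5)}
Hua's formula \cite{Hua} states that
\begin{equation}\label{eq:hua}
\sum_{d_1\ge d_2\ge\cdots}\ \prod_{k\ge1}\frac{t^{\langle d_k,d_k\rangle}\,y^{d_k}}{\prod_{i}\prod_{j=1}^{d_k(i)-d_{k+1}(i)}(1-t^j)}
=\operatorname{Exp}\Big(\sum_{d>0}\frac{t\,\kac_d(t^{-1})}{1-t}\,y^d\Big).
\end{equation}
The sequences are eventually zero, and $\operatorname{Exp}$ sends the Hilbert series of a graded vector space to that of its symmetric algebra.

\end{document}
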